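\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GS}{\mathfrak S}
\newcommand{\BT}{\mathbf T}
\newcommand{\SN}{\mathsf N}
\newcommand{\lat}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\op}{Op}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Coherent states and Schatten--von Neumann bounds]
{Coherent states and Schatten--von Neumann bounds for pseudo-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pseudo-differential operators, Schatten--von Neumann classes, coherent states}
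\subjclass[2020]{Primary 47G30; Secondary 35S05, 47B10, 47B35}

\begin{abstract}
We give short proofs of A.\,V.~Sobolev's estimates in the classes $\GS_q$, $0<q\le1$, for pseudo-differential operators with smooth amplitudes and with symbols that jump in both variables. The logarithmic bound for a pair of projections follows from Jensen's inequality for one family of coherent states, with no decomposition of the operator. Symbols and amplitudes are handled by Fourier series.
\end{abstract}

\maketitle

\section{Introduction}

Entanglement entropies of free fermions are traces of non-smooth functions of truncated pseudo-differential operators, see \cite{GK}, \cite{LSS}. To control such traces one needs bounds in the Schatten--von Neumann classes $\GS_q$ with small $q$. These bounds were found by Sobolev \cite{Sob}, and our aim is to prove them in a simpler way.

For $\alpha>0$ and an amplitude $p$ on $\R^{3d}$, $d\ge1$, set
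\begin{equation}\label{op:eq}
\op^{\rm a}_\alpha(p)u(x)=\Bigl(\frac{\alpha}{2\pi}\Bigr)^d
\iint e^{i\alpha(x-y)\cdot\xi}\,p(x,y,\xi)u(y)\,dy\,d\xi .
\end{equation}
We write $\op_{\alpha,t}(a)$ if $p=a((1-t)x+ty,\xi)$, and $\op_\alpha(g)$ if $p=g(\xi)$. The indicator $\chi_\Lambda$ of a set $\Lambda$ acts by multiplication, and $P_{\Omega,\alpha}=\op_\alpha(\chi_\Omega)$. The main result is the estimate
\begin{equation}\label{intro:eq}
\|\chi_\Lambda\op_{\alpha,t}(a)P_{\Omega,\alpha}(I-\chi_\Lambda)\|_{\GS_q}^q
\le C\alpha^{d-1}\log\alpha,\qquad t=0,1,
\end{equation}
for Lipschitz domains $\Lambda,\Omega$, together with its version without the symbol $a$. These are Theorem 4.6 and Corollary 4.7 of \cite{Sob}. We prove them with the same smoothness assumptions and the same uniformity, see Theorem \ref{main:thm} and Corollary \ref{bounded:cor}. We also give a short proof of the general bound for smooth amplitudes, Theorem 2.5 of \cite{Sob}, on which the rest of that paper is built.

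In \cite{Sob} the way to \eqref{intro:eq} starts from an inequality of Birman and Solomyak \cite{BS77}. It passes through bounds for smooth amplitudes, for weights with separated supports, and for a single jump, and it ends with a multiscale partition of unity in $\xi$. The case without a symbol has since been studied by Marceca, Romero and Speckbacher \cite{MRS}, by Kulikov and Dam Larsen \cite{KL}, and by Azimifard, Hughes, Israel and Mayeli \cite{AHIM}. The last paper contains the simplest earlier proof that we know. It splits $\Lambda$ into Whitney cubes and a boundary layer, smooths $\chi_\Omega$ with a band-limited kernel on each scale, and splits the error into frequency cubes. It then bounds the singular values for each pair of cubes and adds up the pieces with Rotfel'd's inequality. It also gives more than we do: it tracks the constants as $q\to0$ and allows fractal boundaries.

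Our proof for a pair of projections uses none of these steps. After a dilation, we test the whole operator $T$ on coherent states $\psi_{x,\xi}$ whose width $\delta(x)$ is the distance from $x$ to the complement of the spatial set, or $1$ if this distance is smaller. The argument then consists of three inequalities,
\[
\|T\|_{\GS_q}^q\le C\iint\|T\psi_{x,\xi}\|^q\,d\xi\,dx
\le C\iint\frac{d\xi\,dx}{(1+\delta(x)\dist(\xi,\partial\Omega))^{Nq}}
\le C\int\frac{dx}{\delta(x)},
\]
where $x$ runs over a neighbourhood of the spatial set. The first is Jensen's inequality, the second is Plancherel's theorem, and the third is a volume bound. The last integral produces the logarithm. A Fourier series with \emph{sharp} cut-offs then reduces \eqref{intro:eq} to this case, so no estimates for smooth symbols are needed on the way.

The individual tools are known. Jensen's inequality for coherent states goes back to Berezin \cite{Ber}. For Schatten classes it appears with frames in \cite{HKZ}, and Marceca and Romero \cite{MR} apply it to Hankel operators associated with the short-time Fourier transform. Continuous localization on a variable length scale was developed by Solovej and Spitzer \cite{SS}. Discrete wave packets that shrink near the boundary were used to count eigenvalues by Israel \cite{Isr}, and later for cubes and balls in \cite{IM}, \cite{HIM}. Separating the variables in a symbol by Fourier series is a standard device, see \cite{CM}, and Toft \cite{Toft} uses the related Gabor expansions for $q<1$. What we add is the combination of variable width with Jensen's inequality, and the reduction of \eqref{intro:eq} to projections.

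Section \ref{smooth:sect} recalls the facts on $\GS_q$ that we use and treats smooth amplitudes. Section \ref{proj:sect} contains the coherent state argument, and Section \ref{jump:sect} deduces \eqref{intro:eq}. The last two sections do not depend on Subsection \ref{ampl:subsect}. No result of \cite{Sob} is used anywhere.

A few words on notation. The letters $C,c$ stand for positive constants that may change from line to line and may always depend on $d$ and $q$. We write $B(x,r)$ for an open ball, $B=B(0,1)$, $E^c=\R^d\setminus E$ and $\br{x}=1+|x|$. The Lebesgue measure of $E$ is $|E|$, the $L^2$-norm and the operator norm are both $\|\cdot\|$, and $\hat f$ is the unitary Fourier transform. Throughout,
\begin{equation}\label{n:eq}
n=[dq^{-1}]+1,\qquad\text{so that } nq>d.
\end{equation}

\section{Estimates in $\GS_q$: smooth amplitudes}\label{smooth:sect}

\subsection{Ideals and Fourier series}
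A compact operator $A$ belongs to $\GS_q$ if $\|A\|_{\GS_q}^q=\operatorname{tr}|A|^q$ is finite. This quantity is the same for $A$ and $A^*$, and it does not increase when $A$ is multiplied by a contraction. For a rank-one operator $\|A\|_{\GS_q}=\|A\|$. We quote one further fact, Rotfel'd's inequality (\cite{Rot}, \cite[Chapter 11]{BS}):
\begin{equation}\label{triangle:eq}
\Bigl\|\sum_j A_j\Bigr\|_{\GS_q}^q\le\sum_j\|A_j\|_{\GS_q}^q,\qquad 0<q\le1.
\end{equation}
An infinite series converges in $\GS_q$ if the right-hand side is finite.

Let $f(w,z)$, $w,z\in\R^d$, be supported strictly inside a cube with edges of length $2\pi L$ parallel to the axes. Let $m_1,m_2>d$ be integers. If the derivatives below are integrable, then on that cube
\begin{equation}\label{fourier:eq}
\begin{gathered}
f(w,z)=\sum_{k,\nu\in\Z^d}c_{k\nu}\,e^{i(k\cdot w+\nu\cdot z)/L},\\
|c_{k\nu}|\le C_{L,m_1,m_2}\br{k}^{-m_1}\br{\nu}^{-m_2}
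\sum_{j_1\le m_1,\,j_2\le m_2}\|\nabla_w^{j_1}\nabla_z^{j_2}f\|_{L^1}.
\end{gathered}
\end{equation}
To get the bound, integrate by parts $m_1$ times along the largest coordinate of $k$ (if $k\ne0$), and $m_2$ times along that of $\nu$ (if $\nu\neq0$). In particular, the series converges uniformly.

\subsection{Operators with amplitudes}\label{ampl:subsect}
Let $\BT=\{t_{jk}\}$ be a real $2\times2$ matrix such that
\begin{equation}\label{T:eq}
t_{11}+t_{12}=1,\qquad \max|t_{jk}|\le t_0,\qquad |\det\BT|\ge\delta_0>0.
\end{equation}
Put $w=t_{11}x+t_{12}y$, $z=t_{21}x+t_{22}y$, $\tau=t_{21}+t_{22}$, and $p_\BT(x,y,\xi)=p(w,z,\xi)$. Define
\[
W_{n,m}(p)=\frac1{1+|z-\tau w|^m}\sum_{n_1,n_2=0}^n\sum_{l=0}^m
|\nabla_w^{n_1}\nabla_z^{n_2}\nabla_\xi^l\,p(w,z,\xi)|.
\]
With $\mathcal C_u$ the unit cube centred at $u$, in the appropriate dimension, let
\[
\lat{h}_{2,\infty}=\sup_{u\in\R^d}\|h\|_{L^2(\mathcal C_u)},\qquad
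\lat{W}_{1,q}^q=\sum_{u\in\Z^{3d}}\|W\|_{L^1(\mathcal C_u)}^q .
\]

\begin{thm}[{\cite[Theorem 2.5]{Sob}}]\label{ampl:thm}
Let $0<q\le1$, let $m\ge0$ be an integer, and assume \eqref{T:eq}. Then
\[
\|h_1\op_1^{\rm a}(p_\BT)h_2\|_{\GS_q}
\le C\lat{h_1}_{2,\infty}\lat{h_2}_{2,\infty}\lat{W_{n,m}(p)}_{1,q}
\]
whenever the three factors on the right are finite. Here $C=C(d,q,m,t_0,\delta_0)$.
\end{thm}

\begin{proof}
We write the operator as a sum of rank-one operators. Its kernel is $h_1(x)K(x,y)h_2(y)$, where
\[
K=(2\pi)^{-d}\int e^{iv\cdot\xi}p(w,z,\xi)\,d\xi,\qquad
v=x-y=\frac{\tau w-z}{\det\BT}.
\]
Since $W_{n,m}(p)\in L^1$, we may integrate by parts in $\xi$ for a.e.\ $(w,z)$. This replaces $p$ by $\tilde p=(1+|v|^2)^{-m}(1+iv\cdot\nabla_\xi)^mp$. The coefficients of this differential operator and all their $v$-derivatives are $O(\br{v}^{-m})$, so $W_{n,0}(\tilde p)\le CW_{n,m}(p)$. Hence we may assume that $m=0$.

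Fix $\zeta\in C_0^\infty(\R^{2d})$ whose integer translates $\zeta_j$, $j\in\Z^{2d}$, add up to $1$. Then
\[
K=\sum_{j\in\Z^{2d},\,s\in\Z^d}e^{i(x-y)\cdot s}f_{js},\qquad
f_{js}(w,z)=\frac{\zeta_j(w,z)}{(2\pi)^d}\int_{\mathcal C_s}e^{iv\cdot(\xi-s)}p(w,z,\xi)\,d\xi .
\]
Let $I_{js}$ be the integral of $W_{n,0}(p)$ over $\supp\zeta_j\times\mathcal C_s$, so that $\sum I_{js}^q\le C\lat{W_{n,0}(p)}_{1,q}^q$. As $\xi-s$ is bounded on $\mathcal C_s$, we have $\|\nabla_w^{n_1}\nabla_z^{n_2}f_{js}\|_{L^1}\le CI_{js}$ for $n_1,n_2\le n$.

In the variables $(x,y)$ the support of $\zeta_j$ lies in a product $B_j'\times B_j''$ of balls of radius $R=R(d,t_0,\delta_0)$. In the variables $(w,z)$ this product lies in a cube of edge $2\pi L$, $L=L(d,t_0,\delta_0)$. By \eqref{fourier:eq},
\[
f_{js}=\chi_{B_j'}(x)\chi_{B_j''}(y)\sum_{k,\nu}c^{js}_{k\nu}\,e^{i(k\cdot w+\nu\cdot z)/L},
\qquad |c^{js}_{k\nu}|\le CI_{js}\br{k}^{-n}\br{\nu}^{-n}.
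\]
Multiply by $h_1(x)e^{i(x-y)\cdot s}h_2(y)$. Each term becomes a function of $x$ times a function of $y$. It is therefore the kernel of an operator of rank at most one, with norm at most $C|c^{js}_{k\nu}|\lat{h_1}_{2,\infty}\lat{h_2}_{2,\infty}$. It remains to sum over $k,\nu,j,s$ using \eqref{triangle:eq} and $nq>d$.
\end{proof}

\section{A pair of projections: semi-classical estimates}\label{proj:sect}

\subsection{Coherent states}
The results of this section hold for $0<q\le2$, and they do not rely on \eqref{triangle:eq}. We begin with a standard lemma.

\begin{lem}\label{jensen:lem}
Let $\psi_\omega\in L^2(\R^d)$, $\omega\in\R^{2d}$, be a measurable family of unit vectors such that $\int|(u,\psi_\omega)|^2d\omega\ge c_0\|u\|^2$ for all $u$, with $c_0>0$. Then every bounded operator $T$ satisfies
\[
\|T\|_{\GS_q}^q\le c_0^{-1}\int\|T\psi_\omega\|^q\,d\omega,\qquad 0<q\le2 .
\]
\end{lem}

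\begin{proof}
Apply the assumption to $u=|T|^{q/2}e_j$ and sum over an orthonormal basis $\{e_j\}$. This gives $c_0\operatorname{tr}|T|^q\le\int(|T|^q\psi_\omega,\psi_\omega)\,d\omega$. Jensen's inequality for the spectral measure of $|T|^2$ gives $(|T|^q\psi_\omega,\psi_\omega)\le(|T|^2\psi_\omega,\psi_\omega)^{q/2}=\|T\psi_\omega\|^q$.
\end{proof}

\begin{defn}
A measurable set $F\subset\R^d$ is \emph{$\varkappa$-regular} if $\diam F\le\varkappa$ and
\begin{equation}\label{reg:eq}
|\{\xi:\dist(\xi,\partial F)<r\}|\le\varkappa(r+r^d)\qquad\text{for all } r>0.
\end{equation}
\end{defn}

The next theorem is the heart of the proof. The case $V=E$ suffices for projections alone. Smaller sets $V$ will absorb the translations that come from the symbol.

\begin{thm}\label{core:thm}
Let $0<q\le2$, let $F$ be $\varkappa$-regular, and let $V\subset E$ be bounded measurable sets. Then, with $C=C(d,q,\varkappa)$,
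\[
\|(I-\chi_V)P_{F,1}\chi_E\|_{\GS_q}^q\le C\int_{\dist(x,E)<2}\frac{dx}{1+\dist(x,V^c)} .
\]
\end{thm}

\begin{proof}
Mollify the indicator of the $\frac12$-neighbourhood of $E$. This gives a function $0\le\theta\le1$ that equals $1$ on $E$, vanishes where $\dist(\cdot,E)\ge1$, and satisfies $|\nabla^j\theta|\le C_j$. Since $\theta\chi_E=\chi_E$, it is enough to estimate
\[
T=(I-\chi_V)P_{F,1}\theta .
\]

\emph{The states.} Let $\delta(x)=\max\{1,\dist(x,V^c)\}$. This function is $1$-Lipschitz, and
\begin{equation}\label{alt:eq}
\text{either}\quad\delta(x)=1\quad\text{or}\quad B(x,\delta(x))\subset V.
\end{equation}
Fix a real $\phi\in C_0^\infty(B)$ with $\|\phi\|=1$ and $\phi\ge c$ on $B(0,1/2)$, and put
\[
\phi_x(y)=\delta(x)^{-d/2}\phi\Bigl(\frac{y-x}{\delta(x)}\Bigr),\qquad
\psi_{x,\xi}(y)=e^{i\xi\cdot y}\phi_x(y).
\]
If $|x-y|<\delta(y)/3$, then $\frac23\delta(y)\le\delta(x)\le\frac43\delta(y)$. For such $x$ we have $|x-y|<\delta(x)/2$, and so $\phi_x(y)^2\ge c\,\delta(y)^{-d}$. Hence $\int\phi_x(y)^2dx\ge c$, and by Plancherel's theorem
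\[
\iint|(u,\psi_{x,\xi})|^2\,d\xi\,dx=(2\pi)^d\iint|u(y)|^2\phi_x(y)^2\,dx\,dy\ge c\|u\|^2 .
\]
Thus Lemma \ref{jensen:lem} applies to this family.

\emph{The action of $T$ on one state.} Write $\delta=\delta(x)$ and $r=r(\xi)=\dist(\xi,\partial F)$, and fix an integer $N>d/q$. We claim that
\begin{equation}\label{state:eq}
\|T\psi_{x,\xi}\|\le C(1+\delta r)^{-N}.
\end{equation}
By \eqref{alt:eq}, either $\delta=1$ or $\theta\phi_x=\phi_x$. In both cases $\|\nabla^j(\theta\phi_x)\|\le C_j\delta^{-j}$ for all $j$. By Plancherel's theorem,
\begin{equation}\label{tail:eq}
\int_{|\eta-\xi|\ge r}|\widehat{\theta\psi_{x,\xi}}(\eta)|^2d\eta
=\int_{|\eta|\ge r}|\widehat{\theta\phi_x}(\eta)|^2d\eta\le C(1+\delta r)^{-2N}.
\end{equation}
The ball $B(\xi,r)$ does not meet $\partial F$, so it lies on the same side of $\partial F$ as $\xi$. There are three cases.
\begin{itemize}
\item If $\xi\notin F$, then $\|T\psi_{x,\xi}\|\le\|P_{F,1}\theta\psi_{x,\xi}\|$, and \eqref{tail:eq} gives \eqref{state:eq}.
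\item If $\xi\in F$ and $\delta>1$, then $(I-\chi_V)\theta\psi_{x,\xi}=0$ by \eqref{alt:eq}. Therefore $\|T\psi_{x,\xi}\|\le\|(I-P_{F,1})\theta\psi_{x,\xi}\|$, and \eqref{tail:eq} applies again.
\item If $\xi\in F$ and $\delta=1$, then $\delta r\le\varkappa$, and \eqref{state:eq} follows from $\|T\|\le1$.
\end{itemize}

\emph{Integration.} By \eqref{state:eq}, \eqref{reg:eq} and the inequalities $\delta\ge1$, $Nq>d$,
\[
\int\|T\psi_{x,\xi}\|^q\,d\xi
\le C\int_0^\infty\frac{|\{\xi:r(\xi)<s/\delta\}|}{(1+s)^{Nq+1}}\,ds
\le\frac C\delta\int_0^\infty\frac{(s+s^d)\,ds}{(1+s)^{Nq+1}}\le\frac{C}{\delta(x)} .
\]
If $\dist(x,E)\ge2$, then $\delta(x)=1$ and $\theta\phi_x=0$, so such $x$ contribute nothing. Since $2\delta(x)\ge1+\dist(x,V^c)$, Lemma \ref{jensen:lem} finishes the proof.
\end{proof}

\subsection{The logarithmic bound}
For $\nu\in\R^d$ let $S_\nu=\op_\alpha(e^{i\nu\cdot\xi})$, that is, $S_\nu u(x)=u(x+\nu/\alpha)$. This unitary operator commutes with $P_{F,\alpha}$, and $S_\nu\chi_E=\chi_{E-\nu/\alpha}S_\nu$.

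\begin{cor}\label{log:cor}
Let $0<q\le2$, and let $E,F$ be $\varkappa$-regular. Then for $\alpha\ge2$ and $\nu\in\R^d$,
\[
\|\chi_ES_\nu P_{F,\alpha}(I-\chi_E)\|_{\GS_q}^q\le C\br{\nu}\,\alpha^{d-1}\log\alpha,
\qquad C=C(d,q,\varkappa).
\]
\end{cor}

\begin{proof}
The adjoint operator is $S_{-\nu}(I-\chi_{E-\nu/\alpha})P_{F,\alpha}\chi_E$. Drop the factor $S_{-\nu}$ and dilate by $\alpha$. We obtain $(I-\chi_{G-\nu})P_{F,1}\chi_G$ with $G=\alpha E$. It is therefore enough to estimate the integral in Theorem \ref{core:thm} for the sets $V=G\cap(G-\nu)\subset G$.

Let $\sigma(x)=\dist(x,\partial G)$ and $R=(\varkappa+1)\alpha$, and suppose that $\dist(x,G)<2$. If $x\notin G$, then $\sigma(x)<2$. If $x\in G$, then $\sigma(x)\le\dist(x,G^c)\le\dist(x,V^c)+|\nu|$. In both cases
\[
\sigma(x)<R,\qquad 1+\sigma(x)\le3\br{\nu}\bigl(1+\dist(x,V^c)\bigr).
\]
By \eqref{reg:eq} for $E$, we have $|\{\sigma<s\}|\le C\alpha^{d-1}s$ for $s\le R$. Hence
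\[
\int_{\sigma<R}\frac{dx}{1+\sigma(x)}
=\frac{|\{\sigma<R\}|}{1+R}+\int_0^R\frac{|\{\sigma<s\}|}{(1+s)^2}\,ds
\le C\alpha^{d-1}\log\alpha.\qedhere
\]
\end{proof}

\section{Estimates for symbols with jumps}\label{jump:sect}

\subsection{Lipschitz domains}
\begin{defn}
For $d\ge2$, a \emph{basic domain} with constant $M$ is a set that has the form $\{(x',x_d):x_d>\Phi(x')\}$ in some Cartesian coordinates, where $\Phi:\R^{d-1}\to\R$ has Lipschitz constant at most $M$. For $d=1$ it is any open half-line. A domain is \emph{Lipschitz} if it coincides with a basic domain near each of its boundary points.
\end{defn}

Translations and dilations preserve the class of basic domains with constant $M$.

\begin{lem}\label{lip:lem}
There is $\varkappa=\varkappa(d,M)$ such that $B(u,1)$ and $\Lambda\cap B(u,1)$ are $\varkappa$-regular for every $u\in\R^d$ and every basic domain $\Lambda$ with constant $M$. Every bounded Lipschitz domain is $\varkappa$-regular for some $\varkappa$.
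\end{lem}

\begin{proof}
For $d=1$ the boundaries consist of at most two points. Let $d\ge2$. The $r$-neighbourhood of $\partial\Lambda\cap B(u,1)$ is contained in
\[
\{x:\ |x'-u'|<1+r,\ \ |x_d-\Phi(x')|<(1+M)r\},
\]
so its measure is at most $C(1+M)(r+r^d)$. The $r$-neighbourhood of the sphere $\partial B(u,1)$ has measure at most $C(r+r^d)$. The boundary of $\Lambda\cap B(u,1)$ is covered by these two pieces. By compactness, the boundary of a bounded Lipschitz domain is covered by finitely many pieces of the first kind.
\end{proof}

Corollary \ref{log:cor} with $\nu=0$ now gives the bound without a symbol.

\begin{cor}[{\cite[Corollary 4.7]{Sob}}]\label{bounded:cor}
Let $\Lambda,\Omega$ be bounded Lipschitz domains (bounded intervals if $d=1$), and let $0<q\le1$. Then, with $C=C(q,\Lambda,\Omega)$,
\[
\|\chi_\Lambda P_{\Omega,\alpha}(I-\chi_\Lambda)\|_{\GS_q}\le C(\alpha^{d-1}\log\alpha)^{1/q},
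\qquad\alpha\ge2 .
\]
\end{cor}

\subsection{Jumps in both variables}
For $\ell,\rho>0$ set
\[
\SN^{(n,m)}(a;\ell,\rho)=\max_{j_1\le n,\ j_2\le m}\ \sup_{x,\xi}\
\ell^{j_1}\rho^{j_2}|\nabla_x^{j_1}\nabla_\xi^{j_2}a(x,\xi)| .
\]

\begin{thm}[{\cite[Theorem 4.6]{Sob}}]\label{main:thm}
Let $\Lambda,\Omega$ be basic domains with constant $M$, each in its own coordinates. Let $0<q\le1$, let $n$ be given by \eqref{n:eq}, and let $m=[(d+1)q^{-1}]+1$. Suppose that $\supp a\subset B(u,\ell)\times B(\mu,\rho)$, that $\SN^{(n,m)}(a;\ell,\rho)<\infty$, and that $\alpha\ell\rho\ge2$. Then for $t=0$ and $t=1$,
\[
\|\chi_\Lambda\op_{\alpha,t}(a)P_{\Omega,\alpha}(I-\chi_\Lambda)\|_{\GS_q}
\le C\bigl((\alpha\ell\rho)^{d-1}\log(\alpha\ell\rho)\bigr)^{1/q}\,\SN^{(n,m)}(a;\ell,\rho),
\]
where $C$ depends only on $d$, $q$ and $M$.
\end{thm}

\begin{proof}
Substitute $u+\ell x$, $u+\ell y$, $\mu+\rho\xi$ for $x,y,\xi$ in \eqref{op:eq}. Up to unitary equivalence, this replaces $\alpha$ by $\alpha\ell\rho$ and translates and dilates the two domains. So we may assume that $u=\mu=0$, $\ell=\rho=1$, $\alpha\ge2$ and $\SN^{(n,m)}(a;1,1)=1$. Since $a$ vanishes outside $B\times B$, formula \eqref{fourier:eq} with $L=1$ gives
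\[
a=\sum_{k,\nu\in\Z^d}c_{k\nu}a_{k\nu},\qquad
a_{k\nu}(x,\xi)=e^{ik\cdot x}\chi_B(x)\,e^{i\nu\cdot\xi}\chi_B(\xi),\qquad
|c_{k\nu}|\le C\br{k}^{-n}\br{\nu}^{-m}.
\]
The series converges in $L^2(\R^{2d})$, so the corresponding series of operators converges in $\GS_2$. We show that $T_{k\nu}=\chi_\Lambda\op_{\alpha,t}(a_{k\nu})P_{\Omega,\alpha}(I-\chi_\Lambda)$ satisfies
\begin{equation}\label{term:eq}
\|T_{k\nu}\|_{\GS_q}^q\le C\br{\nu}\,\alpha^{d-1}\log\alpha .
\end{equation}
The theorem then follows from \eqref{triangle:eq}, because $nq>d$ and $mq>d+1$ imply
\[
\sum_{k,\nu}\br{k}^{-nq}\br{\nu}^{1-mq}<\infty .
\]

Write $P_F$ for $P_{F,\alpha}$ and $e_k$ for multiplication by $e^{ik\cdot x}$. For $t=0$ we have $\op_{\alpha,0}(a_{k\nu})=e_k\chi_BS_\nu P_B$, and so
\[
T_{k\nu}=e_k\,\chi_ES_\nu P_F(I-\chi_\Lambda),\qquad E=\Lambda\cap B,\quad F=\Omega\cap B .
\]
The sets $E,F$ are $\varkappa(d,M)$-regular by Lemma \ref{lip:lem}. Also $I-\chi_\Lambda=(I-\chi_E)(I-\chi_\Lambda)$, since $E\subset\Lambda$. Thus \eqref{term:eq} follows from Corollary \ref{log:cor}.

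For $t=1$ we have $\op_{\alpha,1}(a_{k\nu})=S_\nu P_B\chi_Be_k$. Use the identity $e_kP_\Omega=P_{\Omega+k/\alpha}e_k$ and interchange $P_B$ and $\chi_B$:
\[
T_{k\nu}=\chi_ES_\nu P_F(I-\chi_\Lambda)e_k
+\chi_\Lambda S_\nu[P_B,\chi_B]P_{\Omega+k/\alpha}(I-\chi_\Lambda)e_k,
\]
where now $E=\Lambda\cap(B-\nu/\alpha)$ and $F=(\Omega+k/\alpha)\cap B$. These sets are again $\varkappa(d,M)$-regular, and the first term is estimated as for $t=0$. In the second term $[P_B,\chi_B]=X^*-X$ with $X=\chi_BP_B(I-\chi_B)$, and $\|X\|_{\GS_q}^q\le C\alpha^{d-1}\log\alpha$ by Corollary \ref{log:cor}. By \eqref{triangle:eq}, the bound \eqref{term:eq} holds in this case too.
\end{proof}

\end{document}
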